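\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\aveN}{\frac1N\sum_{n=1}^N}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RRe}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Subsequential averages of power bounded operators]{Power bounded operators and a spectral criterion for subsequential ergodic theorems}
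\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a_n)$ be an increasing sequence of positive integers with $\sup a_{2n}/a_n<\infty$. We give a necessary and sufficient condition on the scalar averages for $N^{-1}\sum_{n=1}^Nc_nT^{a_n}$ to converge strongly for all power bounded Hilbert space operators $T$. It extends the subsequential ergodic theorem of Eisner and M\"uller to all bounded weights and to all subpolynomial Hardy functions growing faster than $\ln t$. This threshold is exact, which answers their question about $t^k\ln t$. We also show that, unlike for contractions, convergence for unimodular scalars is not sufficient, and that the hypothesis on $a_{2n}/a_n$ cannot be removed from the criterion.
\end{abstract}

\maketitle

\section{Introduction}

Every power bounded operator $T$ on a complex Hilbert space is mean ergodic. We ask when the same is true of the more general averages
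\begin{equation}\label{eq:ave}
p_N(T),\qquad\text{where}\quad p_N(z)=\aveN c_nz^{a_n}.
\end{equation}
Throughout, $(a_n)\subset\NN_0=\NN\cup\{0\}$ tends to infinity and $(c_n)\subset\CC$ satisfies $\sup_NN^{-1}\sum_{n=1}^N|c_n|<\infty$. For contractions, unitary dilations and the spectral theorem reduce the problem to the unit circle $\TT$, see \cite{BE}, \cite{LOT}, \cite{BLRT}.

\begin{theorem}\label{thm:contr}
The averages \eqref{eq:ave} converge strongly for all Hilbert space contractions $T$ if and only if $p_N(\la)$ converges for every $\la\in\TT$.
\end{theorem}

A power bounded operator need not be similar to a contraction \cite{Fo} and need not have the Blum--Hanson property \cite{MT}. For such operators convergence has been established for particular classes of sequences. If $(a_n)$ is strictly increasing, $a_n=O(n)$ and the weights are bounded, then Theorem \ref{thm:contr} carries over by a result of Jones and Lin \cite{JL}. Ter Elst and M\"uller \cite{tEM} treated polynomial sequences, and Cuny \cite[Appendix B]{AL} recently obtained convergence in operator norm for M\"obius weights. For weakly almost periodic operators on Banach spaces the scalar condition is known to be insufficient \cite{BLRT}.

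The closest earlier result is due to Eisner and M\"uller \cite[Thm.~3.5]{EM}. They assume that $T$ has no unimodular eigenvalues, $f$ belongs to one of the classes $P_m$ recalled in Section \ref{sec:hardy}, $(h_n)\subset\ZZ$ is bounded, and $A\subset\NN$ is a set of positive density in which every finite pattern has a frequency. They conclude that the averages of $T^{[f(n)]+h_n}$ over $n\in A$ tend strongly to $0$, where $[\cdot]$ is the integer part. They deduce a theorem for certain unimodular weights, and ask what happens for $f(t)=t^k\ln t$, see \cite[Ex.~4.4]{EM}.

We solve the problem for all weights and all \emph{doubling} sequences, that is, those for which $a_m/a_n$ stays bounded when $n/2\le m\le 2n$ and $n$ is large. For increasing sequences this means $\sup a_{2n}/a_n<\infty$, which is one of the hypotheses of the van der Corput type lemma \cite[Thm.~3.1]{EM}. The averages \eqref{eq:ave} then converge for all power bounded operators if and only if they converge for unimodular scalars and
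\begin{itemize}
\item[(R)] for each $\e>0$, every Hausdorff limit point of the sets $\{\la\in\TT:|p_N(\la)|\ge\e\}$ is null for all balanced measures.
\end{itemize}
Balanced measures are defined by an elementary condition on dyadic intervals (Definition \ref{def:bal}). They are continuous, and they include all absolutely continuous measures and some singular ones. The precise result is Theorem \ref{thm:main}. Theorem \ref{thm:zero} is the corresponding criterion for operators without unimodular eigenvalues.

As an application, the theorem of Eisner and M\"uller holds with arbitrary bounded weights and arbitrary sets of positive lower density. It holds for a positive subpolynomial Hardy function $f$ exactly when $f(t)/\ln t\to\infty$, see Theorem \ref{thm:hardy} and Remark \ref{rem:log}. So their question has a positive answer for $k\ge1$ and a negative one for $k=0$.

Two examples show that neither (R) nor doubling can be omitted, even for strictly increasing sequences and $c_n=1$. By Theorem \ref{thm:counter}, Theorem \ref{thm:contr} is false for power bounded operators, already for doubling sequences with $a_n/n\to\infty$ arbitrarily slowly. Without doubling our criterion remains necessary, but by Theorem \ref{thm:nodoubling} it is no longer sufficient. We do not obtain a characterization in that generality.

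The proofs use the isometric asymptote of a power bounded operator \cite{K} and the transference argument behind Peller's estimates \cite{P}, \cite{H}. The role of balanced measures is modelled on that of Henkin measures in the theory of polynomially bounded operators. Conditions under which a power bounded operator behaves like a singular unitary were studied by Gamal' \cite{G}. Our divergent examples are triangular matrices in the tradition of \cite{Fo} and \cite{MT}.

\section{Balanced measures}

Put $e(t)=e^{2\pi it}$. We identify $\TT$ with $\RR/\ZZ$ and with $[0,1)$ by $z=e(t)$. Measures on $\TT$ are finite and positive. Let $\cD_j$ be the partition of $[0,1)$ into $2^j$ equal half-open intervals. A dyadic interval $I$ has length $|I|$, left endpoint $t_I$ and halves $I_-,I_+$.

\begin{definition}\label{def:bal}
The partition of \emph{depth} $0$ is $\cD_0$. A partition of depth $d+1$ is obtained from one of depth $d$ by cutting each of its intervals $I$ into $2^{m(I)}$ equal parts, with arbitrary $m(I)\in\NN_0$. A sequence $(\cP_k)$ of partitions is \emph{admissible} if they have a common depth and their mesh tends to $0$. A measure $\mu$ is \emph{balanced} if
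$$
\lim_{k\to\infty}\sum_{I\in\cP_k}|\mu(I_+)-\mu(I_-)|=0
$$
for every admissible sequence $(\cP_k)$.
\end{definition}

Lebesgue measure is balanced. If $\mu$ is balanced, then so is $g\mu$ for $0\le g\in L^1(\mu)$, as one sees by approximating $g$ by dyadic step functions. Point masses are not balanced, so balanced measures are continuous.

Our first aim is a sufficient condition for a measure to be balanced. For a dyadic interval $I$ put
$$
w_I=e^{-|I|}e(-t_I),\qquad r_I(z)=\frac{|I|}{1-w_Iz}.
$$

\begin{lemma}\label{lem:res}
Let $T$ be a Hilbert space operator with $\sup_{n\ge0}\|T^n\|\le M$ and let $\cP$ have depth $d$. Then, for all $x$,
$$
\sum_{I\in\cP}\bigl(\|r_I(T)x\|^2+\|r_I(T)^*x\|^2\bigr)\le C(M,d)\|x\|^2.
$$
\end{lemma}

\begin{proof}
For $I\in\cD_j$ we have $r_I(T)v=2^{-j}\sum_{0\le a<2^j}e(-at_I)v_a$, where $v_a=\sum_{n\equiv a\ (2^j)}e^{-n2^{-j}}T^nv$ has norm at most $2M\|v\|$. By Parseval's identity,
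\begin{equation}\label{eq:pars}
\sum_{I\in\cD_j}\|r_I(T)v\|^2\le4M^2\|v\|^2.
\end{equation}
This covers $d=0$. If $I\subset J$, then $|w_I-w_J|\le8|J|$ and
$$
r_I=\Bigl(\frac{|I|}{|J|}+\frac{w_I-w_J}{|J|}\,zr_I\Bigr)r_J.
$$
So \eqref{eq:pars} with $v=Tr_J(T)x$ gives
$$
\sum_{I\in\cD_j,\,I\subset J}\|r_I(T)x\|^2\le(2+512M^4)\|r_J(T)x\|^2,
$$
and we conclude by induction on $d$. For the adjoints use $T^*$ and $\bar w_I$.
\end{proof}

\begin{proposition}\label{prop:henkin}
Let $T$ be a power bounded Hilbert space operator and $\mu$ a measure. Suppose that $\int z^{L_k}q_k\,d\mu\to0$ whenever $L_k\to\infty$ and $q_k$ are polynomials with $\sup_k(\|q_k\|_{C(\TT)}+\|q_k(T)\|)<\infty$. Then $\mu$ is balanced.
\end{proposition}

\begin{proof}
Otherwise there are an admissible sequence $(\cP_k)$, families $\cQ_k\subset\cP_k$ and $\gamma>0$ with $|\sum_{I\in\cQ_k}(\mu(I_+)-\mu(I_-))|\ge\gamma$. Define Radon measures $\tau_k$ on $\RR$ by
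$$
\int\phi\,d\tau_k=\sum_{I\in\cQ_k}\int\phi_I\,d\mu,\qquad
\phi_I(t)=\sum_{m\in\ZZ}\phi\Bigl(\frac{t+m-t_I}{|I|}\Bigr).
$$
Then
\begin{equation}\label{eq:halves}
|\tau_k([\tfrac12,1))-\tau_k([0,\tfrac12))|\ge\gamma.
\end{equation}
For $\phi(u)=(1+u^2)^{-1}$ we have $\phi_I\le C|r_I|^2$ on $\TT$, because $|1-w_Ie(t)|\le|I|+2\pi\dist(t-t_I,\ZZ)$. Lemma \ref{lem:res}, applied to unimodular scalars, shows that $\int(1+u^2)^{-1}d\tau_k$ is bounded. Along a subsequence, $\tau_k$ therefore converges vaguely, and on Schwartz functions, to a measure $\tau$ with $\int(1+u^2)^{-1}d\tau<\infty$.

Now let $\hat\phi(\xi)=\int\phi(u)e(-\xi u)\,du$ be smooth with compact support in $(0,\infty)$. By Poisson summation, $\phi_I=|I|\sum_n\hat\phi(n|I|)e(-nt_I)z^n$. The $n$-th coefficient of the polynomial $\phi_I/r_I^2$ has modulus
$$
|I|^{-1}\bigl|\hat\phi(n|I|)-2e^{-|I|}\hat\phi((n-1)|I|)+e^{-2|I|}\hat\phi((n-2)|I|)\bigr|=O(|I|),
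$$
and only $O(1/|I|)$ coefficients are non-zero. Hence there are $L_k\to\infty$ such that $\phi_I=z^{L_k}r_Is_Ir_I$ for $I\in\cQ_k$, with polynomials $s_I$ whose coefficients are uniformly bounded in $\ell^1$. The polynomials $q_k=\sum_{I\in\cQ_k}r_Is_Ir_I$ satisfy
$$
|\langle q_k(T)x,y\rangle|\le C\sum_{I\in\cP_k}\|r_I(T)x\|\,\|r_I(T)^*y\|\le C'\|x\|\,\|y\|
$$
by Lemma \ref{lem:res}, and in the same way they are uniformly bounded on $\TT$. So $\int\phi\,d\tau=0$ by hypothesis. Since $\tau$ is real, its Fourier transform is supported at $0$, and $\tau$ has a polynomial density. The growth bound forces this density to be constant, which contradicts \eqref{eq:halves}.
\end{proof}

In the opposite direction, we shall attach to each balanced measure a substitute for the Hardy space $H^2$. The following estimate is in the spirit of Wilson's weighted square function inequalities \cite{W}. Its proof is by the Bellman function method.

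\begin{lemma}\label{lem:mart}
Let $\mathcal G_0\subset\dots\subset\mathcal G_m$ be finite $\sigma$-algebras in a probability space, $B\in\mathcal G_m$, $v_l=\mathbb E(1_B|\mathcal G_l)$ and $\gamma>0$. Let $g=\sum_{l=1}^mg_l$ be a sum of martingale differences such that $g_l$ vanishes outside $G_l=\{\max(v_{l-1},v_l)\le\gamma\}$. Then $\|1_Bg\|_2\le3\gamma^{1/4}\|g\|_2$.
\end{lemma}

\begin{proof}
Let $\Phi(h,v)=|h|^2(v+\gamma)^{-1/2}$ on $\CC\times[0,1]$. With $c=hb/(v+\gamma)$, its second derivative in the direction $(a,b)$ is
$$
(v+\gamma)^{-1/2}\bigl(2|a|^2-2\RRe(\bar ca)+\tfrac34|c|^2\bigr)\ge\tfrac23(v+\gamma)^{-1/2}|a|^2.
$$
Put $h=1_Bg$ and $h_l=\mathbb E(h|\mathcal G_l)$. Expand $\Phi(h_l,v_l)$ at $(h_{l-1},v_{l-1})$ by Taylor's formula. The linear term has mean zero, so summation over $l$ gives
$$
\frac1{3\sqrt{2\gamma}}\sum_l\|(h_l-h_{l-1})1_{G_l}\|_2^2\le\mathbb E\,\Phi(h,1_B)\le\|h\|_2^2.
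$$
Hence $\|h\|_2^2=\sum_l\langle g_l,(h_l-h_{l-1})1_{G_l}\rangle\le3\gamma^{1/4}\|g\|_2\|h\|_2$.
\end{proof}

On $L^2(\mu)$ let $U$ be multiplication by $z$, and let $E_j$ be the conditional expectation with respect to $\cD_j$.

\begin{lemma}\label{lem:renorm}
Let $\mu$ be a balanced probability measure and $\eta>0$. There are a bounded operator $A\ge E_0$ on $L^2(\mu)$ and $L\in\NN$ such that
$$
U^{*n}AU^n\le(1+\eta)A\quad(n\in\NN),\qquad\langle Az^L,z^L\rangle\le\eta.
$$
\end{lemma}

\begin{proof}
In this proof $C$ denotes absolute constants. Given $0<\e\le1/2$, we construct $A\ge E_0$ with
\begin{equation}\label{eq:goal}
U^{*n}AU^n\le CA\quad(n\in\NN),\qquad\limsup_{n\to\infty}\langle Az^n,z^n\rangle\le C\e^2.
\end{equation}
This suffices. Indeed, for $0<\theta<1$ the L\"owner--Heinz inequality gives $A^\theta\ge E_0$ and $U^{*n}A^\theta U^n\le C^\theta A^\theta$, while $\langle A^\theta z^n,z^n\rangle\le\langle Az^n,z^n\rangle^\theta$. So we may take $A^\theta$, choosing first $\theta$ and then $\e$ small.

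\smallskip
\emph{Step 1: a local seminorm.} For $g\in L^2[0,1]$ put
$$
G(\xi)=\int_0^1g(t)e(\xi t)\,dt,\qquad\kappa(g)^2=\int_0^\infty(|G|^2+|G'|^2)\,d\xi.
$$
Then $|\int_0^1g|=|G(0)|\le\kappa(g)\le7\|g\|_2$. Moreover $\kappa(e(\xi\,\cdot)g)$ decreases to $0$ as $\xi$ increases to $\infty$. Fix $b\in\NN$ with $\kappa(e(2^b\,\cdot))\le\e$ and $2^{-b}\le\e$, and an integer $q\ge2b/\e^2$.

\smallskip
\emph{Step 2: exceptional intervals.} Call a family $\cB$ of dyadic intervals \emph{rare} if $\sum_{I\in\cP_k\cap\cB}\mu(I)\to0$ for every admissible $(\cP_k)$. For $0<\delta<1$ let $\cB^\delta$ consist of all $I$ such that
$$
\mu\Bigl(I\cap\bigcup(\cB\cap\cD_j)\Bigr)\ge\delta\mu(I)\quad\text{for some $j$ with $2^{-j}\le|I|$}.
$$
It contains $\cB$ and all null intervals. If $\cB$ is rare, then so is $\cB^\delta$, because cutting each $I\in\cP_k\cap\cB^\delta$ at its level $j$ raises the depth only by one.

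Choose $0<\beta\le1/3$ with $|(1\pm\beta)^q-1|\le\e$. The family $\cB=\{I:|\mu(I_+)-\mu(I_-)|>\beta\mu(I)\}$ is rare. Define increasing rare families by
$$
\cB_0=\cB^{\,3^{-q}},\qquad\cB_{k+1}=\cB_k^{\,\delta},\quad\text{where }\delta=2^{-q-1}\e^4.
$$
Let $I\notin\cB_0$. By induction on $i\le q$, each dyadic $J\subset I$ of length $2^{-i}|I|$ has $\mu(J)\ge3^{-i}\mu(I)>0$, and hence $J\notin\cB$. Consequently
\begin{equation}\label{eq:flat}
|2^q\mu(J)/\mu(I)-1|\le\e\qquad(J\subset I,\ |J|=2^{-q}|I|).
\end{equation}
Put $\kappa_I(g)=\mu(I)^{1/2}\kappa\bigl(g(t_I+|I|\,\cdot)\bigr)$. If $I\in\cD_j\setminus\cB_0$ and $g$ is $\cD_{j+q}$-measurable, then \eqref{eq:flat} gives, with norms in $L^2(\mu)$,
\begin{equation}\label{eq:kappa}
\kappa_I(g)\le C\|1_Ig\|,\qquad\|1_IE_jg\|\le\kappa_I(g)+C\e\|1_Ig\|.
\end{equation}

\smallskip
\emph{Step 3: global seminorms.} For $I\in\cD_j$ let $\Delta_If=1_I(E_{j+q}f-E_jf)$. For $0\le s<q$ let $\cD^s=\bigcup_{l\ge0}\cD_{s+lq}$. The expansion $f=E_sf+\sum_{I\in\cD^s}\Delta_If$ is orthogonal. Define Hilbertian seminorms by
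$$
\rho_{k,s}(f)^2=\|E_sf\|^2+\sum_{I\in\cD^s\cap\cB_k}\|\Delta_If\|^2+\sum_{I\in\cD^s\setminus\cB_0}\kappa_I(\Delta_If)^2.
$$
They increase with $k$, and $\|E_0f\|\le\rho_{k,s}(f)\le C\|f\|$.

Call $s$ \emph{good} for $n\in\NN$ if $\dist(\log_2n,s+q\ZZ)\ge b$. At most $2b\le\e^2q$ values of $s$ are not good. We claim that for good $s$
\begin{equation}\label{eq:chain}
\rho_{k,s}(z^nf)\le C\rho_{k+1,s}(f)+C\e\|f\|.
\end{equation}
Write $\rho=\rho_{k,s}$. If $n\le2^{s-b}$, then $z^n$ is uniformly within $2\pi\e$ of a unimodular $\cD_s$-measurable function $u$. As $\rho(uf)=\rho(f)$, \eqref{eq:chain} follows.

Otherwise $2^{j+b}\le n\le2^{j+q-b}$ for some $j\in s+q\NN_0$. Choose a unimodular $\cD_{j+q}$-measurable $u$ with $|u-z^n|\le2\pi\e$. Put $B=\bigcup(\cB_k\cap\cD_j)$, $g=E_{j+q}f$ and $h=ug1_{\TT\setminus B}$. Then
$$
z^nf=(z^n-u)f+u(f-g)+ug1_B+h.
$$
The first term contributes at most $C\e\|f\|$. For the next two,
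\begin{gather*}
\rho(u(f-g))=\rho(f-g)\le\rho(f-E_jf),\\
\rho(ug1_B)\le C\|1_Bg\|\le C\|1_BE_jf\|+C\rho(f-E_jf).
\end{gather*}
On an interval $I\in\cD_j\setminus\cB_k$ the function $g$ is a constant plus $\Delta_If$, and $n|I|\ge2^b$. Replacing $u$ by $z^n$ and using Step 1, we get
$$
\kappa_I(h)\le\kappa_I(\Delta_If)+C\e\|1_If\|.
$$
By \eqref{eq:kappa}, both $\|1_IE_jh\|$ and $\kappa_I(\Delta_Ih)$ are at most $C$ times the right hand side. Since $h=E_jh+\sum_{I\in\cD_j\setminus\cB_k}\Delta_Ih$, summing squares gives $\rho(h)\le C\rho(f-E_jf)+C\e\|f\|$. Altogether
\begin{equation}\label{eq:inter}
\rho(z^nf)\le C\bigl(\rho(f-E_jf)+\|1_BE_jf\|+\e\|f\|\bigr).
\end{equation}
Write $E_jf=f_1+f_2$, where $f_2$ is the sum of $\Delta_If$ over all $I\in\cD^s\setminus\cB_{k+1}$ with $|I|>2^{-j}$. Then $\|f_1\|\le\rho_{k+1,s}(f)$. Each $I$ occurring in $f_2$ has $\mu(B\cap I)<\delta\mu(I)$, so by \eqref{eq:flat} its $2^q$ parts $J$ have $\mu(B\cap J)\le\e^4\mu(J)$. Lemma \ref{lem:mart} for the filtration $\cD_s,\cD_{s+q},\dots,\cD_j$ yields $\|1_Bf_2\|\le3\e\|f\|$. Thus \eqref{eq:inter} implies \eqref{eq:chain}.

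\smallskip
\emph{Step 4: conclusion.} Define $A\ge E_0$ by
$$
\langle Af,f\rangle=\e^2\|f\|^2+\frac1q\sum_{s=0}^{q-1}\sum_{k=0}^\infty2^{-k}\rho_{k,s}(f)^2.
$$
The values of $s$ which are not good for $n$ contribute at most $C\e^2\|f\|^2$ to $\langle Az^nf,z^nf\rangle$. So \eqref{eq:chain} gives the first part of \eqref{eq:goal}. For $f=1$, \eqref{eq:inter} reads $\rho_{k,s}(z^n)\le C(\mu(B)^{1/2}+\e)$. For fixed $k$ we have $\mu(B)\to0$ as $n\to\infty$, since $\cB_k$ is rare. Dominated convergence in $k$ gives the second part.
\end{proof}

\begin{proposition}\label{prop:hardyspace}
Let $\mu$ be a balanced probability measure and $\eta>0$. There is a Hilbert space $H_0$, contractively included in $L^2(\mu)$, such that $1\in H_0$, $\|1\|_{H_0}\le2$, and multiplication by $z$ is an operator $S$ on $H_0$ with $\sup_n\|S^n\|\le1+\eta$ and $S^{*n}\to0$ strongly.
\end{proposition}

\begin{proof}
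Take $A_j,L_j$ from Lemma \ref{lem:renorm} with $\min(\eta,4^{-j})$ in place of $\eta$. Let $H_0$ consist of all $f\in L^2(\mu)$ with
$$
\|f\|_{H_0}^2=\|f\|^2+\sum_{j=1}^\infty2^j\langle A_jz^{L_j}f,z^{L_j}f\rangle<\infty.
$$
It is complete by Fatou's lemma, and the bounds for $1$ and $S^n$ are immediate. Let $X:H_0\to L^2(\mu)$ be the inclusion. From $A_j\ge E_0$ we get $\|S^{*L_j}X^*1\|\le2^{-j/2}$, so $S^{*n}X^*1\to0$. For $m\in\ZZ$ and large $n$ we have $S^{*n}X^*z^m=S^{*(n-m)}X^*1$. The vectors $X^*z^m$ span a dense subspace because $X$ is injective.
\end{proof}

\section{Convergence for power bounded operators}

We normalize the weights so that $\sum_{n\le N}|c_n|\le N$ for all $N$.

\begin{definition}
A compact set $K\subset\TT$, possibly empty, is a \emph{resonance set} if there are $\e>0$ and $N_k\to\infty$ such that
$$
\dist\bigl(\la,\{\zeta\in\TT:|p_{N_k}(\zeta)|\ge\e\}\bigr)\to0\quad\text{uniformly for }\la\in K.
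$$
\emph{Condition} (R) says that $\mu(K)=0$ for every resonance set $K$ and every balanced measure $\mu$.
\end{definition}

Fix $\e>0$. By compactness in the Hausdorff metric, every sequence of indices $N\to\infty$ has a subsequence along which the sets $\{|p_N|\ge\e\}$ are empty or converge. In either case they eventually lie in each neighbourhood of one resonance set.

\begin{proposition}\label{prop:suff}
Let $(a_n)$ be doubling and assume {\rm(R)}. Let $T$ be power bounded on a Hilbert space $H$ and $x\in H$. Then there is a measure $\mu$ with the following property. For each $\gamma>0$ there are $v\in H$ and $C_v<\infty$ such that
\begin{equation}\label{eq:dom}
\|q(T)v\|\le C_v\|q\|_{L^2(\mu)}\quad\text{for all polynomials }q
\end{equation}
and $\limsup_N\|p_N(T)(x-v)\|\le\gamma$. If $T$ has no unimodular eigenvalues, then $\mu$ is continuous.
\end{proposition}

\begin{proof}
We may assume that $x$ is cyclic. Let $M=\sup_{n\ge0}\|T^n\|$. For $w\in H$ put
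$$
F_{w,L}(z)=\sum_{j=0}^{L-1}z^{-j}T^jw,\qquad d\nu_{w,L}=L^{-1}\|F_{w,L}(e(t))\|^2\,dt.
$$
For a fixed polynomial $q$, the function $qF_{w,L}-F_{q(T)w,L}$ is bounded uniformly in $L$. Hence, as $L\to\infty$,
\begin{equation}\label{eq:local}
\int|q|^2\,d\nu_{w,L}=\frac1L\sum_{j=0}^{L-1}\|T^jq(T)w\|^2+o(1).
\end{equation}
Let $\mu$ be a weak* limit point of $(\nu_{x,L})$. Note that $\limsup_n\|T^nw\|\le M\|T^jw\|$ for every $j$. So, by \eqref{eq:local}, the map $q(T)x\mapsto q$ extends to an operator $X:H\to L^2(\mu)$ with $XT=UX$ and
\begin{equation}\label{eq:asym}
\|Xw\|\le\limsup_n\|T^nw\|\le M\|Xw\|\qquad(w\in H).
\end{equation}
In particular $\mu(\{\la\})^{1/2}\le M\|n^{-1}\sum_{j<n}\bar\la^jT^jx\|$, and the last assertion follows from the mean ergodic theorem. The functions $|q|^2$ are dense in the positive cone of $C(\TT)$. Therefore \eqref{eq:local} and \eqref{eq:asym} also show that
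\begin{equation}\label{eq:nu}
\nu\le M^2|Xw|^2\mu\quad\text{for every weak* limit point $\nu$ of $(\nu_{w,L})$}.
\end{equation}

Let $D$ be the linear space of all $v$ which satisfy \eqref{eq:dom} for some $C_v$. Let $g$ be the orthogonal projection of $1=Xx$ onto $(XD)^\perp$.

\smallskip
\noindent\textbf{Claim.} \emph{The function $g$ vanishes $\mu$-a.e.\ on each resonance set $K$.}
\smallskip

Let $L_k$ and $q_k$ be as in Proposition \ref{prop:henkin}. If $v$ is a weak limit point of the bounded sequence $T^{L_k}q_k(T)x$, then by \eqref{eq:asym}
$$
\|q(T)v\|\le\sup_k\|q_k(T)\|\cdot\limsup_n\|T^nq(T)x\|\le C\|q\|_{L^2(\mu)}.
$$
Thus $v\in D$ and $Xv\perp g$. It follows that $\int z^{L_k}q_k\bar g\,d\mu\to0$. Shifting $L_k$ by fixed integers, we may multiply $\bar g$ here by any trigonometric polynomial. By approximation in $L^1(|g|\mu)$, we may multiply it by any bounded Borel function. So $1_K|g|\mu$ is balanced by Proposition \ref{prop:henkin}, and it vanishes by (R). This proves the claim.

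\smallskip
Let $p$ be a polynomial with exponents in $[L',L)$, where $L'\ge1$. For $0\le r<L'$, the operator $T^r$ maps the coefficient of $z^r$ in $pF_{w,L}$ to $p(T)w$. Parseval's identity gives the transference estimate (cf.\ \cite{P}, \cite{H})
\begin{equation}\label{eq:transf}
\|p(T)w\|^2\le M^2\frac L{L'}\int|p|^2\,d\nu_{w,L}.
\end{equation}
Fix $0<\delta<1$, and put $N'=[\delta N]$ and $\tilde p_N=p_N-\frac{N'}Np_{N'}$. By doubling, the exponents of $\tilde p_N$ lie in an interval $[L'_N,L_N)$ with $L_N\to\infty$ and $L_N/L'_N\le C_\delta$ for large $N$.

Let $\e>0$. Every sequence of indices has a subsequence along which $\nu_{w,L_N}$ converges to some $\nu$, and the sets $\{|\tilde p_N|\ge2\e\}$ eventually lie in each neighbourhood of a union $K\cup K'$ of two resonance sets. Along this subsequence
$$
\limsup\int|\tilde p_N|^2d\nu_{w,L_N}\le4\e^2\nu(\TT)+\nu(K\cup K')\le M^2\bigl(4\e^2\|Xw\|^2+\|Xw-g\|^2\bigr),
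$$
by \eqref{eq:nu} and the claim. As $\e$ is arbitrary, \eqref{eq:transf} and \eqref{eq:asym} yield
$$
\limsup_N\|p_N(T)w\|\le\delta M\|Xw\|+M^2C_\delta^{1/2}\|Xw-g\|.
$$
There are $v\in D$ for which $X(x-v)$ is arbitrarily close to $g$. Put $w=x-v$, and choose first $\delta$ and then $v$.
\end{proof}

The converse does not need doubling.

\begin{proposition}\label{prop:nec}
Suppose that {\rm(R)} fails and let $M>1$. Then there are a Hilbert space $H$, unit vectors $x,y\in H$, a number $c>0$ and positive integers $N_k\ge kN_{k-1}$ with the following property. For every sequence $(\gamma_k)\subset\TT$ there is an operator $T$ on $H$ without unimodular eigenvalues such that $\sup_n\|T^n\|\le M$ and
$$
\RRe\bigl(\gamma_k\langle p_{N_k}(T)x,y\rangle\bigr)\ge c\quad\text{for all }k.
$$
\end{proposition}

\begin{proof}
Some resonance set $K$, belonging to a level $\e$, carries a balanced probability measure $\mu$. Fix $0<\eta<1$ with $1+10\eta\le M$. Take $H_0$ and $S$ from Proposition \ref{prop:hardyspace}, and let $X:H_0\to L^2(\mu)$ be the inclusion. Let $H_1=\{\bar f:f\in H_0\}$, with $\|\bar f\|_{H_1}=\|f\|_{H_0}$. Let $R$ be the adjoint of multiplication by $\bar z$ on $H_1$, and let $Z:L^2(\mu)\to H_1$ be the adjoint of the inclusion. Then
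$$
ZU=RZ,\qquad R^n\to0\text{ strongly},\qquad\langle Zf,1\rangle_{H_1}=\int f\,d\mu.
$$
Since $E_j$ has finite rank and $S^{*n}\to0$ strongly, we have $\|E_jXS^n\|\to0$ as $n\to\infty$. In particular $E_jz^n\to0$, and so $E_jp_N\to0$, in $L^2(\mu)$.

We shall choose integers $j_k$ and $\cD_{j_k}$-measurable functions $v_k,\phi_k$ with $|v_k|<1$, $|\phi_k|=1$ and $|v_k-z|\le9\cdot2^{-j_k}$ $\mu$-a.e. Given these, let $V_k$ be multiplication by $v_k$ on the finite-dimensional space $G_k=E_{j_k}L^2(\mu)$. Put $Y_k=E_{j_k}X$, put $Z_kf=\bar\gamma_kZ(\phi_kf)$ for $f\in G_k$, and let
$$
A_k(n)=V_k^nY_k-Y_kS^n,\qquad B_k(n)=Z_kV_k^n-R^nZ_k.
$$
Each of these is multiplication by $v_k^n-z^n$ composed with contractions. So their norms are at most $\min(2,9n2^{-j_k})$. The norms do not depend on $\gamma_k$ and tend to $0$ as $n\to\infty$. For a polynomial $p$ let
$$
\ell_k(p)=\int\phi_k\,(p\circ v_k-p)\,d\mu,\qquad\text{so that}\quad|\ell_k(z^n)|\le2\|A_k(n)\|.
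$$

The choice is inductive, starting from $n_0=N_0=1$. First take $j_k$ with $9n_{k-1}2^{-j_k}\le2^{-k}$. Next take $N_k\ge kN_{k-1}$ such that every point of $K$ is within $2^{-j_k}$ of $\{|p_{N_k}|\ge\e\}$ and
$$
\|E_{j_k}p_{N_k}\|+\sum_{i<k}|\ell_i(p_{N_k})|\le\frac1k.
$$
Every $I\in\cD_{j_k}$ with $\mu(I)>0$ meets $K$. So there is $\la_I\in\TT$ within $2^{-j_k}$ of a point of $I$ with $|p_{N_k}(\la_I)|\ge\e$. On $I$ put $v_k=r\la_I$, where $1-2^{-j_k}<r<1$ is so close to $1$ that $|p_{N_k}\circ v_k|\ge\e/2$. Choose $\phi_k$ so that $\phi_k\cdot(p_{N_k}\circ v_k)$ is positive. Finally take $n_k>\max(n_{k-1},\deg p_{N_k})$ such that $\|A_k(n)\|,\|B_k(n)\|\le2^{-k}$ for $n>n_k$.

These two norms can exceed $2^{-k}$ only for $n_{k-1}<n\le n_k$. Hence $\sum_k\|A_k(n)\|\le3$ and $\sum_k\|B_k(n)\|\le3$ for all $n$. On $H=H_0\oplus(\bigoplus_kG_k)\oplus H_1$ define
$$
T(n)=\begin{pmatrix}S^n&0&0\\ \eta\,(A_k(n))_k&\bigoplus_kV_k^n&0\\ \eta^2\sum_kZ_kA_k(n)&\eta\,(B_k(n))_k&R^n\end{pmatrix}.
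$$
Then $\|T(n)\|\le1+10\eta$. The identities
\begin{align*}
A_k(n+m)&=A_k(n)S^m+V_k^nA_k(m),\\
B_k(n+m)&=B_k(n)V_k^m+R^nB_k(m),\\
Z_kA_k(n+m)&=Z_kA_k(n)S^m+B_k(n)A_k(m)+R^nZ_kA_k(m)
\end{align*}
show that $T(n)=T^n$ for $T=T(1)$. No diagonal entry of $T$ has a unimodular eigenvalue, so $T$ has none. For $x=(1,0,0)$ and $y=(0,0,1)$ we have $\langle p(T)x,y\rangle=\eta^2\sum_i\bar\gamma_i\ell_i(p)$. Since $|\ell_i(p_{N_k})|\le2^{1-i}$ for $i>k$,
$$
\RRe\bigl(\gamma_k\langle p_{N_k}(T)x,y\rangle\bigr)\ge\eta^2\Bigl(\frac\e2-\frac1k-2^{1-k}\Bigr).
$$
It remains to normalize $x,y$ and to discard finitely many $k$.
\end{proof}

\begin{theorem}[Criterion for convergence]\label{thm:main}
Let $(a_n)$ be doubling and $M>1$. The following are equivalent:
\begin{itemize}
\item[(i)] $\aveN c_nT^{a_n}$ converges strongly for every power bounded Hilbert space operator $T$;
\item[(ii)] it converges weakly for every Hilbert space operator $T$ with $\sup_n\|T^n\|\le M$;
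\item[(iii)] $\aveN c_n\la^{a_n}$ converges for every $\la\in\TT$, and {\rm(R)} holds.
\end{itemize}
The implications {\rm(i)$\Rightarrow$(ii)$\Rightarrow$(iii)} hold without doubling.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is trivial. For (ii)$\Rightarrow$(iii) use scalar operators and Proposition \ref{prop:nec} with $\gamma_k=(-1)^k$. Assume (iii) and take $\mu,v$ as in Proposition \ref{prop:suff}. By dominated convergence $(p_N)$ is Cauchy in $L^2(\mu)$, so $p_N(T)v$ converges by \eqref{eq:dom}. As $\gamma$ is arbitrary, $(p_N(T)x)$ is Cauchy.
\end{proof}

\begin{theorem}[Criterion for convergence to zero]\label{thm:zero}
Let $(a_n)$ be doubling. The following are equivalent:
\begin{itemize}
\item[(i)] $\aveN c_nT^{a_n}\to0$ strongly for every power bounded Hilbert space operator $T$ without unimodular eigenvalues;
\item[(ii)] $\int|p_N|^2d\mu\to0$ for every continuous measure $\mu$, and {\rm(R)} holds.
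\end{itemize}
Both hold if every resonance set is countable.
\end{theorem}

\begin{proof}
For (i)$\Rightarrow$(ii) use $U$ on $L^2(\mu)$ and Proposition \ref{prop:nec}. The converse follows from Proposition \ref{prop:suff}. Countable sets are null for continuous measures, hence for balanced ones. Moreover, for each $\e>0$ there is a resonance set $K$ with $\limsup_N\int|p_N|^2d\mu\le\e^2\mu(\TT)+\mu(K)$. This gives the last statement.
\end{proof}

\section{Examples: Hardy functions and arbitrary weights}\label{sec:hardy}

All conditions on functions below refer to large $t$, and finitely many undefined or negative exponents are ignored. Following \cite{EM}, $f\in P_m$ means that $f,f',\dots,f^{(m)}$ are continuous and positive, and that for some $C$
$$
f^{(m-1)}(t)\le Ctf^{(m)}(t),\qquad f^{(m)}(s)\le Cf^{(m)}(t)\quad(s\ge t).
$$
A \emph{Hardy function} is an element of a field of germs at $+\infty$ which is closed under differentiation. It is \emph{subpolynomial} if it is $O(t^m)$ for some $m$. We use two standard facts, see \cite{B}: Hardy functions are eventually monotone, and every such field can be enlarged to contain $\RR$, $t$ and $\ln t$.

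\begin{definition}
Let $(u_n)\subset\RR$ and $\e>0$. Distinct points $\theta^1,\dots,\theta^R\in[0,1]$ form a \emph{system of $\e$-peaks} if there are weights $|c_n|\le1$ and, along some sequence of indices $N\to\infty$, real numbers $\theta^i_N\to\theta^i$ with
$$
\Bigl|\aveN c_ne(\theta_N^iu_n)\Bigr|\ge\e\qquad(i=1,\dots,R).
$$
The sequence $(u_n)$ has \emph{property} (F) if, for each $\e$, the size $R$ of such systems is bounded.
\end{definition}

If $(a_n)$ has (F), then all resonance sets are finite for every choice of bounded weights.

\begin{lemma}\label{lem:F}
{\rm(i)} Property {\rm(F)} is preserved by bounded perturbations.

{\rm(ii)} If $(u_{n+h}-u_n)_n$ has {\rm(F)} for every $h\in\NN$, then so has $(u_n)$.
\end{lemma}

\begin{proof}
(i) Let $|b_n|\le b$, where $b\ge1$. Consider those points of a system of $\e$-peaks for $(u_n+b_n)$ which lie within $\e/(8\pi b)$ of a given $\theta$. They form a system of $\e/2$-peaks for $(u_n)$, with weights $c_ne(\theta b_n)$. Finitely many such neighbourhoods cover $[0,1]$.

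(ii) For $|y_n|\le1$, van der Corput's inequality gives
$$
\Bigl|\aveN y_n\Bigr|^2\le\frac1H+\max_{1\le h\le H}\Bigl|\aveN y_{n+h}\bar y_n\Bigr|+O(H/N).
$$
Fix $H\ge3/\e^2$. Along a subsequence, at least $R/H$ points of a system of $R$ $\e$-peaks are $\e^2/2$-peaks for one of the sequences $(u_{n+h}-u_n)$, $h\le H$, with weights $c_{n+h}\bar c_n$.
\end{proof}

\begin{lemma}\label{lem:deriv}
Let $m\in\NN$ and let $f^{(m)}$ be continuous, positive and bounded. Assume that $f^{(m)}(s)/f^{(m)}(t)$ is bounded for $t/2\le s\le2t$, and that either
\begin{itemize}
\item[(a)] $tf^{(m)}(t)\to\infty$, or
\item[(b)] $m\ge2$, $f^{(m)}(t)\to0$ and $t^2f^{(m)}(t)\to\infty$.
\end{itemize}
Then $(f(n))$ has {\rm(F)}.
\end{lemma}

\begin{proof}
The $(m-1)$-st derivative of $f(t+h)-f(t)$ is $\int_t^{t+h}f^{(m)}$, which is comparable to $f^{(m)}(t)$. By Lemma \ref{lem:F}(ii) we may thus assume that $m=1$ in case (a) and $m=2$ in case (b).

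Take a system of $R$ $\e$-peaks and $l_0\in\NN$ with $2^{-l_0}\le\e/2$. For each $i$ and $N$ there is $l\in\{1,\dots,l_0\}$ such that $|\sum_{Y<n\le2Y}c_ne(\theta_N^if(n))|\ge\e Y/2$ for $Y=2^{-l}N$. Along a subsequence, the same $l$ serves for $R'\ge R/l_0$ fixed values of $i$. Summing over these, put $P(u)=\sum_i\gamma_ie(\theta_N^iu)$ with suitable unimodular $\gamma_i$ depending on $N$. By the Cauchy--Schwarz inequality,
$$
(\e R'/2)^2\le\limsup_N\frac1Y\sum_{Y<n\le2Y}|P(f(n))|^2.
$$
It suffices to bound the right hand side by $CR'$ with $C$ depending only on $f$. Write $\alpha=f^{(m)}(Y)$.

In case (a), the points $f(n)$ lie in an interval $J$ of integer length comparable to $\alpha Y\to\infty$. Each unit interval contains $O(1/\alpha)$ of them, and on it $\max|P|^2\le2\int(|P|^2+|P'|^2)$. The frequencies of $P$ have distinct limits in $[0,1]$, so the mean of $|P|^2+|P'|^2$ over $J$ is at most $(1+4\pi^2)R'+o(1)$. The bound follows.

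In case (b), the second derivative test \cite[Ch.~1, Thm.~2.7]{KN} gives
$$
\sum_{Y<n\le2Y}e(\theta f(n))=O(Y\alpha^{1/2}+\alpha^{-1/2})=o(Y),
$$
uniformly for $\theta$ in compact subsets of $\RR\setminus\{0\}$. Expanding $|P|^2$, we see that the upper limit equals $R'$.
\end{proof}

\begin{theorem}[Subsequential ergodic theorem with arbitrary weights]\label{thm:hardy}
Let $f\in P_m$ for some $m$, or let $f$ be a subpolynomial Hardy function with $f(t)/\ln t\to\infty$. Let $a_n=[f(n)]+h_n$ with $(h_n)\subset\ZZ$ bounded.
\begin{itemize}
\item[(i)] If $T$ is a power bounded operator on a Hilbert space $H$ without unimodular eigenvalues, then
$$
\lim_{N\to\infty}\sup_{\|y\|\le1}\aveN|\langle T^{a_n}x,y\rangle|=0\qquad(x\in H).
$$
In particular, $\aveN c_nT^{a_n}\to0$ strongly for all bounded $(c_n)$, and the averages of $T^{a_n}$ over any set of indices of positive lower density tend strongly to $0$.
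\item[(ii)] For bounded $(c_n)$, the averages \eqref{eq:ave} converge strongly for all power bounded Hilbert space operators if and only if they converge for all unimodular scalars.
\end{itemize}
\end{theorem}

\begin{proof}
We verify the hypotheses of Lemma \ref{lem:deriv}. Let $f\in P_m$ and $\phi=f^{(m-1)}$. Then $\phi'$ is bounded, and $\phi'\ge\phi/(Ct)$ implies $\phi\to\infty$ and $t\phi'\to\infty$. Also $\phi(t)\ge\int_{t/2}^t\phi'\ge t\phi'(t)/(2C)$. So for $t\le s\le2t$ we have $\phi'(t)\le4C\phi(s)/s\le4C^2\phi'(s)$, as well as $\phi'(s)\le C\phi'(t)$. Thus case (a) applies.

For a Hardy function let $m\ge1$ be minimal with $f=O(t^m)$. By L'Hospital's rule, $f^{(m-1)}\to\infty$ and $f^{(m)}$ has a finite limit. Hence $f^{(m)}$ is positive and not integrable. So $t^2f^{(m)}$ increases to $\infty$, while $f^{(m)}/t$ decreases to $0$. This gives the required bound for $f^{(m)}(s)/f^{(m)}(t)$. If $m=1$, then (a) holds because $\lim tf'(t)=\lim f(t)/\ln t$. If $m\ge2$, then (a) or (b) holds according as $\lim f^{(m)}$ is positive or zero.

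For both kinds of functions, $m$ integrations of the inequality $f^{(m)}(2t)\le Cf^{(m)}(t)$ give $f(2t)=O(f(t))$, and $f$ increases to $\infty$. So $(a_n)$ is doubling. It has (F) by Lemmas \ref{lem:deriv} and \ref{lem:F}(i). Theorem \ref{thm:main} now gives (ii), and in the situation of (i) Theorem \ref{thm:zero} gives $p_N(T)x\to0$ for all bounded weights.

Suppose the limit relation in (i) fails along indices $N_k$ and unit vectors $y_k$. We may assume $N_{k-1}/N_k\to0$. For $N_{k-1}<n\le N_k$ choose $c_n\in\TT$ with $c_n\langle T^{a_n}x,y_k\rangle\ge0$. Then $p_{N_k}(T)x\not\to0$, a contradiction.
\end{proof}

\begin{remark}\label{rem:log}
The threshold $\ln t$ is exact. Let $f$ be a positive Hardy function with $f(t)/\ln t\not\to\infty$. Then $tf'(t)$ is bounded, so $[f(n)]$ takes boundedly many values for $N/2<n\le N$. For the bilateral shift $T$ and a basis vector $x$, the norms of $\aveN T^{[f(n)]}x$ are therefore bounded away from $0$.
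\end{remark}

\section{Examples: divergent averages}

In this section $c_n=1$. For $K\subset\RR/\ZZ$ let $K_m$ be the set of all sums $\pm t_1\pm\dots\pm t_m$ with $t_i\in K$, and let $K_0=\{0\}$.

\begin{lemma}\label{lem:K}
There are a compact set $K$ and a balanced measure $\mu$ such that $\mu(K)>0$ and every $K_m$ is nowhere dense.
\end{lemma}

\begin{proof}
For $m\ge2$ choose $\Lambda_m\in\NN$ with
$$
m\Lambda_m^m(1-m^{-2})^{\Lambda_m}\le2^{-m},\qquad m2^{-\Lambda_m}<1/3.
$$
Split $\NN$ into consecutive blocks $Q_2,Q_3,\dots$ with $\card Q_m=\Lambda_m^{m+1}$. Cut $Q_m$ into $\Lambda_m$ equal blocks, its children, and repeat this for $m$ generations. Mark the blocks of generations $1,\dots,m$ in $Q_m$ with probability $m^{-2}$, all independently. Take a further independent sequence of fair bits, and replace by $0$ those whose positions lie in a marked block. Call the result $(d_i)$, and let $\mu$ be the law of $t=\sum_id_i2^{-i}$.

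Let $K$ be the set of points with a binary expansion such that, for all $m$, each block of generation $0,\dots,m-1$ in $Q_m$ has a child on which all digits vanish. It is compact and $\mu(K)\ge1-\sum_{m\ge2}2^{-m}=1/2$. Given $m$ points of $K$ and $m'>m$, we can descend in $Q_{m'}$, using one generation for each point, to a block of length $\Lambda_{m'}$ on which the digits of all of them vanish. So each $s\in K_m$ satisfies $\dist(2^js,\ZZ)<1/3$ for infinitely many $j$. The compact set $K_m$ therefore misses the dense set of dyadic rationals translated by $1/3$.

To see that $\mu$ is balanced, let $\cP$ be built through partitions $\cP^0,\dots,\cP^d=\cP$ as in Definition \ref{def:bal}, and let its mesh be at most $2^{-J}$, where $J=\min Q_m$. Let $2^{-j_r}$ be the length of the interval of $\cP^r$ containing $t$, and put $\tau_r=\max(j_r,J)$. Then $\tau_0=J$ and $\tau_d=j_d$. The event $\{\tau_r=i,\ \tau_{r+1}=j\}$ depends only on $d_1,\dots,d_i$.

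Let $\Omega_r$ be the event that the position $\tau_r+1$ lies in a marked block. A fixed position beyond $J$ does so with probability at most $1/m$, so $\mathbb P(\Omega_0)\le1/m$. On $\Omega_{r+1}\setminus\Omega_r$, some marked block contains $\tau_{r+1}+1$ and lies entirely to the right of $\tau_r$. The marks of the blocks to the right of $i$ are independent of $d_1,\dots,d_i$. Hence $\mathbb P(\Omega_{r+1}\setminus\Omega_r)\le1/m$. Outside $\Omega_d$ the digit in position $j_d+1$ is a fair bit, independent of the marks and of the earlier digits. Thus
$$
\sum_{I\in\cP}|\mu(I_+)-\mu(I_-)|\le\mathbb P(\Omega_d)\le\frac{d+1}m,
$$
which tends to $0$ with the mesh.
\end{proof}

We need a classical estimate of Salem--Zygmund type. If $\xi_n$ are independent random variables with values in $\{0,1\}$, then with probability $1-O(X^{-2})$
\begin{equation}\label{eq:SZ}
\max_{Y\le X}\ \sup_\theta\Bigl|\sum_{n\le Y}(\xi_n-\mathbb E\xi_n)e(n\theta)\Bigr|\le C\sqrt{X\ln X}.
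\end{equation}
It follows from Hoeffding's inequality and a union bound over $Y$ and $\theta\in X^{-2}\ZZ$.

\begin{theorem}[Scalar convergence is not sufficient]\label{thm:counter}
Let $\omega_n\to\infty$. There is a strictly increasing doubling sequence $(a_n)$ with $a_n\le n\omega_n$ for large $n$ such that $\aveN\la^{a_n}\to0$ for every $\la\in\TT\setminus\{1\}$, but {\rm(R)} fails. Consequently, for each $M>1$ there is a Hilbert space operator $T$ without unimodular eigenvalues such that $\sup_n\|T^n\|\le M$ and $\aveN T^{a_n}$ does not converge weakly.
\end{theorem}

\begin{proof}
Take $K$ from Lemma \ref{lem:K}. By Baire's theorem there are finite sets $F_k$ at Hausdorff distance less than $1/k$ from $K$ such that no non-trivial integer combination of the points of $F_k$ lies in $\bigcup_{m\ge0}K_m$. Consider the Riesz product
$$
w_k(n)=\prod_{\alpha\in F_k}(1+\cos2\pi n\alpha)=\sum_\beta2^{-m(\beta)}e(n\beta).
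$$
Here $\beta$ runs over the signed sums of distinct elements of $F_k$, and $m(\beta)\ge0$ is the number of summands. Choose $0<s_k<1/k$ such that these sums are more than $2s_k$ apart and $\dist(\beta,K_{m(\beta)})>s_k$ for $\beta\ne0$. Put $C_k=2^{\card F_k}/s_k$. Let $b_k(\theta)=2^{-m(\beta)}$ if some $\beta$ is within $s_k$ of $\theta$, and $b_k(\theta)=0$ otherwise. Summing geometric series over an interval $J$ of integers, we get
\begin{equation}\label{eq:riesz}
\Bigl|\sum_{n\in J}w_k(n)e(-n\theta)\Bigr|\le b_k(\theta)\card J+C_k.
\end{equation}
If $\theta$ is one of the $\beta$, the sum is within $C_k$ of $2^{-m(\beta)}\card J$.

For $\theta\ne0$ we have $b_k(\theta)\to0$. Indeed, suppose $b_k(\theta)=2^{-m}$ for infinitely many $k$. For these $k$ we have $\dist(\theta,K_m)\le(m+1)/k$, so $\theta\in K_m$. Then $m\ge1$, and this contradicts the choice of $s_k$.

Choose $1\ge\delta_n\downarrow0$ so slowly that $n^{1/4}\delta_n$ is non-decreasing and $\omega_n\delta_{n^2}\to\infty$. Then $W(X)=\sum_{n\le X}\delta_n$ satisfies
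\begin{equation}\label{eq:W}
\delta_1X^{3/4}\le X\delta_X\le W(X)\le\tfrac43X\delta_X,\qquad W(4X)\ge2.1\,W(X).
\end{equation}
Choose $0=X_0<X_1<\cdots$ with
$$
\delta_{X_k}2^{\card F_k}\le1,\qquad W(X_k)\ge k(X_{k-1}+C_1+\dots+C_k).
$$
Put $w(n)=1$ for $n\le X_1$ and $w(n)=w_k(n)$ for $X_k<n\le X_{k+1}$. By \eqref{eq:riesz} and the sentence after it, the Ces\`aro means of $w(n)e(n\theta)$ tend to $1$ for $\theta=0$ and to $0$ otherwise. By partial summation, so do the means
$$
\Sigma_X(\theta)=\frac1{W(X)}\sum_{n\le X}\delta_nw(n)e(n\theta).
$$
In the same way, uniformly for $\alpha\in F_k$,
$$
\Sigma_{X_{k+1}}(\alpha)=\frac12+O\Bigl(\frac{X_k+C_k}{W(X_{k+1})}\Bigr)=\frac12+O(1/k).
$$

Select each $n$ independently with probability $\delta_nw(n)\le1$, and let $(a_n)$ enumerate the selected integers. By \eqref{eq:SZ}, \eqref{eq:W} and the Borel--Cantelli lemma, almost surely $N(X)=\card\{n:a_n\le X\}$ is asymptotic to $W(X)$ and $p_{N(X)}(e(\theta))-\Sigma_X(\theta)\to0$ uniformly in $\theta$. So $p_N(\la)\to0$ for $\la\ne1$, and $K$ is a resonance set. By \eqref{eq:W}, for large $n$ we have $a_{2n}\le4a_n$, $a_n\le n^2$ and $a_n\le2n/\delta_{n^2}\le n\omega_n$. The last assertion follows from Proposition \ref{prop:nec}.
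\end{proof}

By the result of Jones and Lin quoted in the introduction, $(\omega_n)$ cannot be taken bounded. Our last example satisfies condition (iii) of Theorem \ref{thm:main}, since its only non-empty resonance set is $\{1\}$.

\begin{theorem}[Doubling cannot be omitted]\label{thm:nodoubling}
There is a strictly increasing sequence $(b_n)\subset\NN$ such that $\aveN\la^{b_n}\to0$ uniformly on compact subsets of $\TT\setminus\{1\}$, while $\aveN T^{b_n}$ does not converge strongly for some power bounded Hilbert space operator $T$ without unimodular eigenvalues.
\end{theorem}

\begin{proof}
Take $(a_n)$ from Theorem \ref{thm:counter}, and $H,x,y,c,N_k$ from Proposition \ref{prop:nec} with $M=2$. Let $g_k$ be the mean of $z^a$ over $a\in A_k=\{a_n:N_{k-1}<n\le N_k\}$. The coefficients of $g_k-p_{N_k}$ have $\ell^1$-norm at most $2/k$. Fix an integer $\Gamma\ge16/c$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $q\in\NN$ and let $D$ be a sufficiently large multiple of $q$. There are a set $B\subset[D,\infty)$ of at most $2D$ integers, a Hilbert space operator $V$ with $\sup_n\|V^n\|\le2$ and $\|V^n\|\to0$, and a unit vector $u$ such that}
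\begin{itemize}
\item[(a)] $|\sum_{n\in B,\,n\le Y}\la^n|\le3D/q+2/|1-\la|$ \emph{for all $Y$ and $\la\in\TT\setminus\{1\}$;}
\item[(b)] $\|\sum_{0\le n<q}\beta_nV^nu\|\le2\|\beta\|_2$ \emph{for all $\beta\in\CC^q$;}
\item[(c)] $\|\sum_{n\in B}V^nu\|>cD/8$.
\end{itemize}
\smallskip

The continuous functions $h_l=\max_{0\le s<q}|g_{lq+s}-g_{lq}|$ are uniformly bounded and tend to $0$ pointwise, hence weakly in $C(\TT)$. By Mazur's lemma there is a finitely supported probability vector $(t_l)_{l\ge8/c}$ with $\sum_lt_lh_l\le1/q$ on $\TT$. Averaging $q$ such vectors with disjoint supports, we may also assume $t_l\le1/q$.

For $k=lq+s$ with $0\le s<q$ and for $a\in A_k$, put each integer
$$
n=\Gamma Da+b,\qquad0\le b<D,\quad b\equiv s\pmod q,
$$
into $B$ independently with probability $t_l/\card A_k$. The groups of integers belonging to different $l$ occur in increasing order, and the $l$-th group has expected size $t_lD\le D/q$. Its expected contribution to $\sum\la^n$ is
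$$
t_l\sum_{s=0}^{q-1}g_{lq+s}(\la^{\Gamma D})\sum_{0\le b<D,\ b\equiv s}\la^b.
$$
Comparing $g_{lq+s}$ with $g_{lq}$, we bound its modulus by $t_l\bigl(Dh_l(\la^{\Gamma D})+2/|1-\la|\bigr)$. At most one group is cut by $Y$. So by \eqref{eq:SZ}, both (a) and $\card B\le2D$ hold with probability tending to $1$ as $D\to\infty$.

For $0\le j<q$ let $T_j$ be the operator of Proposition \ref{prop:nec} for $\gamma_k=e(jk/q)$. Then $\RRe\bigl(e(jk/q)\langle g_k(T_j)x,y\rangle\bigr)\ge c/2$ for $k\ge8/c$. On $H^{\Gamma D}$ define
$$
R_j(x_1,\dots,x_{\Gamma D})=(x_2,\dots,x_{\Gamma D},T_jx_1),
$$
and let $V_0=\bigoplus_je(j/q)R_j$. Its powers have norm at most $2$. Let $u$ and $u'$ be the normalizations of $(x,\dots,x)$ and $(y,\dots,y)$ in $H^{q\Gamma D}$. For $n=\Gamma Da+b$ as above,
$$
\Bigl|\langle V_0^nu,u'\rangle-\frac1q\sum_je(jk/q)\langle T_j^ax,y\rangle\Bigr|\le\frac4\Gamma\le\frac c4.
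$$
Thus $\RRe\sum_{n\in B}\langle V_0^nu,u'\rangle$ has mean at least $cD/4$ and variance $O(D)$. So (c) holds for $V_0$ with probability tending to $1$. The Gram matrix of $u,V_0u,\dots,V_0^{q-1}u$ tends to the identity as $D\to\infty$, which gives (b) for $V_0$. Taking $V=rV_0$ with $r<1$ close to $1$ proves the claim.

\smallskip
Put $n_0=1$ and $B_0=\{1\}$. Inductively take $q_i\ge2^in_{i-1}$, and then $D_i,B_i,V_i,u_i$ from the claim with $D_i\ge4i\max B_{i-1}$. Take $n_i>n_{i-1}$ with $\|V_i^n\|\le2^{-i}$ for $n>n_i$. Let $(b_n)$ enumerate the union of the sets $B_i$ and of the integer intervals $(\max B_{i-1},D_i)$. If $D_i\le b_N<D_{i+1}$, then $N\ge D_i/2$ and, by (a),
$$
\Bigl|\sum_{n\le N}\la^{b_n}\Bigr|\le\frac{D_i}{4i}+\frac{3D_i}{q_i}+\frac6{|1-\la|}.
$$
This gives the asserted uniform convergence.

Let $S$ be the unilateral shift with basis $(e_m)_{m\ge0}$, and let $Y_ie_m=\max(0,1-m/q_i)V_i^mu_i$. By (b),
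$$
\|V_i^nY_i-Y_iS^n\|\le2\|V_i^n\|\min(1,n/q_i).
$$
This is always at most $4$, and at most $2^{2-i}$ unless $n_{i-1}<n\le n_i$. Therefore
$$
T^n=\begin{pmatrix}S^n&0\\(V_i^nY_i-Y_iS^n)_i&\bigoplus_iV_i^n\end{pmatrix}
$$
are the powers of a power bounded operator $T$ without unimodular eigenvalues. By (c), the component of $D_i^{-1}\sum_{n\in B_i}T^n(e_0,0)$ in the space of $V_i$ has norm greater than $c/8$. This vector is a combination, with coefficients of modulus at most $3$, of two averages $\aveN T^{b_n}(e_0,0)$ with $N\ge D_i/2$. If the averages converged in norm, its component in the space of $V_i$ would tend to $0$ as $i\to\infty$, a contradiction.
\end{proof}

\end{document}
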